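# Ergodicity of threshold ARMA models of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold ARMA models with a contractive autoregressive part have long been known to have stationary solutions. Whether these are unique and ergodic has been known only in special cases. We prove uniqueness and ergodicity for all orders, delays and numbers of regimes, with no condition on the moving-average coefficients. Without contractivity, we show that a stationary solution is automatically unique and β-mixing if the model is invertible, or if one outer regime has no common factor. For invertible TARMA(1,q) models with any delay we give a necessary and sufficient condition for stationarity, including all boundary cases. We also exhibit a Gaussian TARMA(1,1) model with a continuum of ergodic stationary laws, although its autoregressive part is geometrically ergodic.

## 1. The problem and previous results

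Let $m\ge2$ and $-\infty=r_0<r_1<\dots<r_m=\infty$. Put $j(y)=j$ when $r_{j-1}<y\le r_j$. Regimes $1$ and $m$ are called *outer*. The TARMA$(p,q)$ model with delay $d\ge1$ is

$$y_t=c_j+\sum_{i=1}^p\phi_{ji}y_{t-i}+\sum_{i=0}^q\theta_{ji}\varepsilon_{t-i},\qquad j=j(y_{t-d}),\tag{1}$$

where $\theta_{j0}>0$. **Throughout, the $\varepsilon_t$ are i.i.d. with a density $f$ that is positive almost everywhere.** A *stationary solution* is a strictly stationary process $(y_t,\varepsilon_t)_{t\in\mathbb Z}$ satisfying (1), with $\varepsilon_t$ independent of the past.

The best previous results that I know are as follows.

* **No MA part.** Chan, Petruccelli, Tong and Woolford [4] found the exact ergodicity region for $p=d=1$. Chen and Tsay [5] found the region of geometric ergodicity for $p=1$, two regimes and any $d$. Boucher and Cline [1] treated general models with cyclic behaviour at infinity.
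* **The same MA part in every regime.** Brockwell, Liu and Tweedie [2] obtained a stationary ergodic solution.
* **General orders.** Liu and Susko [15], Ling [12], and Lee and Lee [10] proved *existence* under conditions on the AR coefficients, such as $\max_j\sum_i|\phi_{ji}|<1$. As Li, Ling and Tong [11] point out, [12] and [15] left uniqueness and ergodicity open even for $p=0$.
* **No AR part.** After the first-order results of [14], Li, Ling and Tong [11] proved uniqueness and ergodicity for $p=0$ and two regimes.
* **First order.** Chan and Goracci [3] solved the irreducibility problem for the first-order model ($p=q=d=1$) and classified its invertible case.

For general orders, ergodicity is still taken as a hypothesis in statistical work; see Assumption (A1) of [8].

Our starting point is an idea of Ling and Tong [13], who used it to test for a threshold in MA models. They expand the residuals in products of regime-switched companion matrices, which decay geometrically *uniformly over all regime sequences*. The infinitely many threshold indicators in the expansion can then be controlled one at a time and summed.

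We apply this idea to the difference of two solutions. We also shift the innovations of one solution by a linear feedback, which lets us choose the matrices in the product.

The probabilistic framework is asymptotic coupling. Our rate argument follows Hairer, Mattingly and Scheutzow [9]. In the invertible case the coupling is of the kind used, with subgeometric rates, for observation-driven models in [6, 7].

## 2. Results

Adding zero coefficients, we may assume $p\ge d$ and $q\ge1$. The state
$$X_t=(y_t,\dots,y_{t-p+1},\varepsilon_t,\dots,\varepsilon_{t-q+1})^\top$$
is a Markov chain, with kernel $P$. Its invariant probability measures correspond to the laws of stationary solutions.

Put $\phi_j(z)=1-\sum_{i=1}^p\phi_{ji}z^i$ and $\theta_j(z)=\sum_{i=0}^q\theta_{ji}z^i$. Let $\Phi_j$ and $\Theta_j$ be the companion matrices with first rows $(\phi_{j1},\dots,\phi_{jp})$ and $-(\theta_{j1},\dots,\theta_{jq})/\theta_{j0}$.

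A finite family of matrices is *jointly stable* if one norm makes all of them strict contractions. This is equivalent to having joint spectral radius below 1. It holds for companion matrices whose first rows have absolute sum below 1, as in [13, Theorem A.1]: use the norm $\max_i\lambda^{i-1}|Y_i|$ with $\lambda<1$ close to 1.

Below, $C<\infty$ and $\lambda\in(0,1)$ are constants that may change from line to line. We use three **alternative** conditions.

* **(CP)** In at least one outer regime, $\phi_j$ and $\theta_j$ have no common complex zero.
* **(INV)** The $\Theta_j$ are jointly stable, and $\int|f(u+h)-f(u)|\,du\le C|h|^\alpha$ for some $\alpha\in(0,1]$.
* **(ST)** The $\Phi_j$ are jointly stable, and the distribution function of $\varepsilon_t$ is $\alpha$-Hölder for some $\alpha\in(0,1]$.

Every density of bounded variation meets both smoothness requirements. Condition (CP) fails only on a Lebesgue-null set of coefficients.

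**Theorem 1.** Assume any one of (CP), (INV), (ST).

(a) There is at most one stationary law $\pi$, and a stationary solution is ergodic. Under (CP) or (INV), the stationary process $(y_t)$ is β-mixing.

(b) Suppose also that, for some $k>0$,
$$E_x|X_t|^k\le C(\lambda^t|x|^k+1)\qquad\text{for all }x,t.\tag{D}$$
Then $\pi$ exists, and the following hold.

* Under (CP) or (INV), the β-mixing coefficients decay geometrically.
* Under (CP), $\|P^t(x,\cdot)-\pi\|_{TV}\le C\lambda^t(1+|x|^k)$.
* Under (ST), solutions started at $x,x'$ with the same innovations satisfy $E\min(1,|X_t-X_t'|)\le C\lambda^t(1+|x|^k+|x'|^k)$.

Condition (D) can be checked on the AR part alone. Suppose that $E|\varepsilon_t|^k<\infty$ and that a Lipschitz function $V$ on $\mathbb R^p$ satisfies $V(Y)\ge|Y|$ and $V(\Phi_{j(Y_d)}Y)\le\lambda V(Y)+C$. Put
$$U_t=1+\sum_{i=0}^q|\varepsilon_{t-i}|.$$
Then $V(y_t,\dots,y_{t-p+1})\le\lambda V(y_{t-1},\dots,y_{t-p})+CU_t$, and iteration gives (D) for every MA part. Under (ST), a norm serves as $V$.

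**Theorem 2.** Assume (ST) and $E\log^+|\varepsilon_t|<\infty$. For arbitrary MA coefficients, (1) has a stationary ergodic solution of the form $y_t=G(\varepsilon_t,\varepsilon_{t-1},\dots)$. Every process on $\mathbb Z$ that satisfies (1) and is bounded in probability equals this solution almost surely.

Next suppose the AR order is one, so that $\phi_{ji}=0$ for $i\ge2$. Write $a_j=\phi_{j1}$, and identify regime $m$ with the sign $+1$ and regime $1$ with the sign $-1$. A *cycle* is a periodic sign sequence $(s_t)_{t\in\mathbb Z}$ such that
$$s_t=s_{t-1}\operatorname{sign}(a_{j_t}),\qquad\text{where }j_t\text{ is the outer regime with sign }s_{t-d}.$$
Any $d$ consecutive signs determine a cycle, so there are at most $2^d$ cycles.

For a cycle of period $\ell$, compose the maps $y\mapsto c_{j_t}+a_{j_t}y$ for $t=1,\dots,\ell$, in that order. The result is $g(y)=ay+c$ with $a>0$. Call the cycle

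* *inward* if $a<1$, or if $a=1$ and $s_0c<0$;
* *critical* if $a=1$ and $c=0$;
* *outward* otherwise.

**Theorem 3.** Let the AR order be one, let $q,d,m$ be arbitrary, and assume $E|\varepsilon_t|<\infty$ and $E\varepsilon_t=0$.

(a) If every cycle is inward, a stationary solution exists, whatever the MA coefficients. If every cycle has $a<1$, then (D) holds.

(b) Let the $\Theta_j$ be jointly stable. If some cycle is outward, there is no stationary solution. The same holds if some cycle is critical and $E\varepsilon_t^2<\infty$.

Hence, **under (INV) and finite variance, a stationary solution exists if and only if every cycle is inward. It is then unique in law and β-mixing.** For $d=1$ this is the region found in [4] for $q=0$.

**Proposition 4.** Suppose that in some regime $j$, outer or not, $\phi_j$ and $\theta_j$ have no common zero and $\theta_j$ has no zero in $|z|\le1$. Then $(X_t)$ is irreducible and aperiodic, whatever the other regimes are.

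Section 7 shows that Theorem 1 can fail when all three conditions fail. It also shows that neither invertibility nor finite variance can be dropped from Theorem 3(b).

I do not claim β-mixing under (ST) alone. Nor do I give an exact existence region for AR order two or more; I know of none even for $q=0$.

## 3. Preliminaries

Let $J(x)=j(x_d)$. Equation (1) reads
$$X_t=A_jX_{t-1}+b_j\varepsilon_t+c_je_1,\qquad j=J(X_{t-1}),$$
with $b_j=\theta_{j0}e_1+e_{p+1}$. The first row of $A_j$ is $(\phi_{j1},\dots,\phi_{jp},\theta_{j1},\dots,\theta_{jq})$, row $p+1$ is zero, and the other rows shift coordinates.

We will use the following observation twice.

**(P)** From any initial state, $(y_1,\dots,y_n)$ has an a.e. positive density. Solving (1) for the innovations expresses $X_n$ as a function of this path. That function is continuous at every path avoiding the thresholds.

**Lemma 5.** If $\limsup_n n^{-1}\sum_{t=1}^nP_x(|X_t|\le R)>0$ for some $x$ and $R$, then a stationary solution exists.

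*Proof.* Along a subsequence, $\mu_n=n^{-1}\sum_{t=1}^nP^t(x,\cdot)$ converges vaguely to a nonzero finite measure $\mu$. Let $H$ be the closed set of states whose $d$th coordinate is a threshold.

Given the past, $y_t$ is a translate of some $\theta_{j0}\varepsilon_t$. So the probability that $y_t$ is within $\eta$ of a threshold tends to 0 with $\eta$, uniformly in $t\ge1$. Hence $\mu(H)=0$.

Let $h\ge0$ be continuous with compact support. Then $Ph$ is continuous off $H$, so $1_{H^c}Ph$ is lower semicontinuous. Therefore
$$\mu(Ph)\le\liminf\mu_n(Ph)=\lim\mu_n(h)=\mu(h).$$
Thus $\mu P\le\mu$. The total masses agree, so $\mu P=\mu$. Normalize $\mu$. ∎

For row vectors $K_j$, put $D_j=A_j+b_jK_j$.

**Lemma 6.**

(i) If $\phi_j$ and $\theta_j$ have no common zero, some $K_j$ makes $D_j$ nilpotent.

(ii) If the $\Theta_j$ are jointly stable, some choice of the $K_j$ makes the $D_j$ jointly stable with zero first rows.

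(iii) If the $\Phi_j$ are jointly stable, so are the $D_j$ with $K_j=0$.

*Proof.* (i) We use the Hautus test and the pole-shifting theorem [16, Chapters 3 and 5] in the following form. If no left eigenvector of $A$ with nonzero eigenvalue annihilates $b$, then $A+bK$ is nilpotent for some real $K$.

Drop the index $j$. Suppose $(u,v)A=z^{-1}(u,v)$ and $(u,v)b=0$. With $u_{p+1}=v_{q+1}=0$, this says
$$u_1\phi_i+u_{i+1}=u_i/z,\qquad u_1\theta_i+v_{i+1}=v_i/z,\qquad u_1\theta_0+v_1=0.$$
Multiplying the first two families by $z^i$ and summing gives $u_1\phi(z)=u_1\theta(z)=0$. Hence $u_1=0$, then $v_1=0$, and then $(u,v)=0$. So there is no such eigenvector.

(ii) and (iii). A finite block-triangular family is jointly stable if each of its two families of diagonal blocks is: take a suitably weighted sum of the two norms. For (iii), the diagonal blocks of $A_j$ are $\Phi_j$ and a fixed nilpotent shift. For (ii), let $K_j$ be $-1/\theta_{j0}$ times the first row of $A_j$. Then $D_j$ has zero first row and is block triangular, with a fixed nilpotent shift and $\Theta_j$ on the diagonal. ∎

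## 4. Proof of Theorem 1

Fix one of the three conditions and take the $K_j$ from Lemma 6. Under (CP), suppose the coprime regime is $m$ and set the other $K_j$ to zero; the argument for regime 1 is the mirror image. Under (INV) or (ST), fix a norm with $\|D_j\|\le\lambda_0<1$ for all $j$.

### The coupling

Define a Markov chain $Z_t=(X_t,X_t')$ as follows. Given $Z_{t-1}=(x,x')$, put $\delta_t=K_{J(x)}(x'-x)$. Draw $\varepsilon_t$ and $\varepsilon_t'$, each with density $f$, by maximal coupling of $\varepsilon_t+\delta_t$ with $\varepsilon_t'$:
$$P(\varepsilon_t\in du,\ \varepsilon_t'=\varepsilon_t+\delta_t)=\min\{f(u),f(u+\delta_t)\}\,du.$$
Each component of $Z$ is a chain with kernel $P$. Under (ST), $\varepsilon_t'=\varepsilon_t$ always.

Write $\Delta_t=X_t'-X_t$. If both chains use regime $j$ at step $t$ and $\varepsilon'_t=\varepsilon_t+\delta_t$, then
$$\Delta_t=D_j\Delta_{t-1}.\tag{2}$$
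Iterating (2) gives a switched matrix product of the Ling–Tong type.

Call $(x,x')$ *aligned* if $j(x_i)=j(x_i')$ for $1\le i\le d$. Call step $t$ *good* if $Z_{t-1}$ and $Z_t$ are aligned and $\varepsilon_t'=\varepsilon_t+\delta_t$.

Under (CP), put $\rho(x,x')=1\{x\ne x'\}$. Under (INV) or (ST), put
$$\rho(x,x')=\begin{cases}\min(1,L\|x'-x\|^\alpha)&\text{if }(x,x')\text{ is aligned},\\1&\text{otherwise.}\end{cases}$$

**Lemma 7.** For $L\ge1$ large enough there is $\kappa<1$ such that, whenever $\rho(z)<1$,
$$P_z(\text{step 1 is not good})+E_z[\rho(Z_1);\text{ step 1 is good}]\le\kappa\rho(z).$$

*Proof.* Under (CP) the two chains coincide and both sides vanish. Otherwise $z$ is aligned and $\rho(z)=L\|\Delta_0\|^\alpha$.

Under (INV), the shift fails with probability $\frac12\int|f(u+\delta_1)-f(u)|\,du\le C\|\Delta_0\|^\alpha$. If it succeeds, then $y_1=y_1'$ because $D_j$ has zero first row, so the step is good.

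Under (ST), $|y_1-y_1'|\le C\|\Delta_0\|$. The step is good unless $y_1$ lies within that distance of a threshold. This has probability at most $C\|\Delta_0\|^\alpha$.

On a good step, (2) gives $\rho(Z_1)\le\lambda_0^\alpha\rho(z)$. Take $\kappa=\lambda_0^\alpha+C/L$. ∎

Since $\rho\le1$, the lemma shows that $\rho(Z_t)$ is a supermartingale. It also shows, by induction on $n$, that the probability that some step among the first $n$ is not good is at most $\rho(z)$. Let
$$T=\inf\{t:\rho(Z_t)<1\text{ and all steps after }t\text{ are good}\}.$$
By the Markov property,
$$P_z(T>t)\le E_z\rho(Z_t).\tag{3}$$
On $\{T<\infty\}$ we have $\Delta_t\to0$. Under (INV) we also have $y_t=y_t'$ for $t>T$. Under (CP) we have $X_t=X_t'$ for $t\ge T$.

**Lemma 8.** For every $R$ there are $N$ and $\gamma>0$ such that $E_z\rho(Z_n)\le1-\gamma$ for all $n\ge N$ and all $z=(x,x')$ with $|x|,|x'|\le R$.

*Proof.* We hold both chains in regime $m$. Put $R_0=R$, and define the following recursively.

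* Let $B_t$ bound $|\delta_t|$ over all pairs of states in the ball of radius $R_{t-1}$.
* Choose $M_t$ so that, from that ball, every innovation at least $M_t-B_t$ gives $y_t>r_{m-1}$.
* Let $R_t$ bound the states reached from that ball with innovations in $[M_t-B_t,M_t+1+B_t]$.

Let $E_t=\{\varepsilon_t\in[M_t,M_t+1],\ \varepsilon_t'=\varepsilon_t+\delta_t\}$. Given $E_1,\dots,E_{t-1}$, this event has probability at least
$$\min_{|\delta|\le B_t}\int_{M_t}^{M_t+1}\min\{f(u),f(u+\delta)\}\,du.$$
The minimum is positive, because $f>0$ a.e. and translation is continuous in $L^1$.

On $E_1\cap\dots\cap E_N$, with $N\ge d$, both chains use regime $m$ at steps $d+1,\dots,N$. So $Z_N$ is aligned and $\Delta_N=D_m^{N-d}\Delta_d$, where $|\Delta_d|\le2R_d$. For large $N$ this gives $\rho(Z_N)\le1/2$; under (CP) it gives $\Delta_N=0$. This proves the bound for $n=N$. The supermartingale property extends it to $n\ge N$. ∎

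### Proof of (a)

Let $\pi,\pi'$ be invariant, and start $Z$ from $\pi\otimes\pi'$. The event $\{T<\infty\}$ is shift invariant. So by Lévy's zero–one law, $h(z)=P_z(T<\infty)$ satisfies $h(Z_t)\to1\{T<\infty\}$ a.s.

By (3) and Lemma 8, $h$ is bounded away from zero on bounded sets. The laws of $Z_t$ are tight, so $\liminf|Z_t|<\infty$ a.s. Hence $T<\infty$ a.s. Thus $\Delta_t\to0$ a.s., and $\pi=\pi'$. A unique invariant law is extremal, so the stationary chain is ergodic.

In this coupling, $X'$ is stationary and independent of $X_0$. Under (CP) or (INV), the Markov property and the coupling inequality therefore bound the mixing coefficients of $(y_t)$:
$$\beta(n)\le P(y_t\ne y_t'\text{ for some }t\ge n)\le P(T\ge n)\to0.\tag{4}$$

### Proof of (b)

Existence follows from (D) and Lemma 5. For each $M$, invariance and (D) give
$$\int\min(|x|^k,M)\,d\pi\le\int\min\{C(\lambda^t|x|^k+1),M\}\,d\pi.$$
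Letting $t\to\infty$ and then $M\to\infty$ shows $\int|x|^kd\pi<\infty$.

Put $W(z)=|x|^k+|x'|^k$. By (D), there is $M$ such that $E_zW(Z_n)\le W(z)/4+M$ for all large $n$. Fix such an $n$ for which Lemma 8 also applies on $\{W\le4M\}$. Let $\kappa'=\max(\kappa,1-\gamma)$, and choose $\eta>0$ with $\kappa'(1+\eta M)<1$.

For $\Psi=\{\rho(1+\eta W)\}^{1/2}$, the Cauchy–Schwarz inequality gives
$$\{E_z\Psi(Z_n)\}^2\le E_z\rho(Z_n)\,\{1+\eta M+\eta W(z)/4\}.$$
If $\rho(z)<1$ or $W(z)\le4M$, then $E_z\rho(Z_n)\le\kappa'\rho(z)$, and the right side is at most $\kappa'(1+\eta M)\Psi(z)^2$. Otherwise it is at most
$$1+\eta W(z)/2\le\frac{1+2\eta M}{1+4\eta M}\,\Psi(z)^2.$$
So the expectation of $\Psi$ contracts by a fixed factor every $n$ steps. Since $\rho\le\Psi$ and $\rho(Z_t)$ is a supermartingale,
$$E_z\rho(Z_t)\le C\lambda^t(1+W(z)).$$
All three rates now follow from (3), (4), the coupling inequality and the bound $\min(1,|x-x'|)\le C\rho(x,x')$. ∎

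## 5. Proofs of Theorem 2 and Proposition 4

**Proof of Theorem 2.** In the norm of Section 4, every solution satisfies $\|X_t\|\le\lambda_0\|X_{t-1}\|+C(1+|\varepsilon_t|)$. The logarithmic moment makes
$$Q_t=C\sum_{i\ge0}\lambda_0^i(1+|\varepsilon_{t-i}|)$$
finite a.s. A solution started from 0 at any time satisfies $\|X_t\|\le Q_t$ from then on. So does any solution on $\mathbb Z$ that is bounded in probability, because $\lambda_0^n\|X_{t-n}\|\to0$ in probability. In particular, Lemma 5 and Theorem 1(a) give a stationary ergodic solution $X$.

Choose $R$ with $P(Q_0\le R)>0$, and $C_0$ with $|x_1|\le C_0\|x\|$. For $\eta>0$, let $F_n$ be the event that, for every $i\ge1$, $y_{n+i}$ is more than $C_0\eta\lambda_0^i$ away from all thresholds. Given the past at time $n$, the event $F_n$ fails with probability at most $C\sum_i(\eta\lambda_0^i)^\alpha$. Fix $\eta$ so that this is at most $1/2$.

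The construction in Lemma 8, with $K_j=0$, gives $N$ and intervals $I_1,\dots,I_N$ with the following property. Any two states with $\|\cdot\|\le R$, driven by the same innovations from these intervals, are aligned and within distance $\eta$ after $N$ steps. The event
$$\Omega_n=\{Q_n\le R\}\cap\{\varepsilon_{n+i}\in I_i,\ 1\le i\le N\}\cap F_{n+N}$$
has positive probability. By ergodicity, it a.s. occurs for arbitrarily negative $n$.

On $\Omega_n$, let $X'$ be any path that obeys the recursion after time $n$ and has $\|X_n'\|\le Q_n$. By (2) and the definition of $F_{n+N}$, induction shows that $X'$ stays aligned with $X$ from time $n+N$ on, with
$$\|X_t'-X_t\|\le\eta\lambda_0^{t-n-N}.$$

Let $n\to-\infty$ along the times at which $\Omega_n$ occurs. Every solution that is bounded in probability must then equal $X$. Likewise, the solution started from 0 at time $n_0$ converges a.s. to $X_t$ as $n_0\to-\infty$. So $X_t$ is a fixed measurable function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$, and it is defined on any space carrying the innovations. ∎

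**Proof of Proposition 4.** Choose $y^*$ in the interior of regime $j$. Define $\varepsilon^*$ by $\phi_j(1)y^*=c_j+\theta_j(1)\varepsilon^*$, and let $x^*$ be the corresponding constant state.

From any initial state $x$, the innovations that produce the path $y_t\equiv y^*$ converge to $\varepsilon^*$, since $\theta_j$ has no zero in the closed unit disc. By (P), $P^n(x,O)>0$ for every neighbourhood $O$ of $x^*$ and all large $n$.

Take $K_j$ with $D_j^N=0$, where $N=p+q$. Choose a small neighbourhood $O$ of $x^*$ and a small cube $I$ around $(\varepsilon^*,\dots,\varepsilon^*)\in\mathbb R^N$. For $x'\in O$ and $u\in I$, compare the path from $x^*$ with innovations $u_t$ to the path from $x'$ with innovations $u_t+K_jD_j^{t-1}(x'-x^*)$. Both stay in regime $j$, and by (2) they meet at time $N$.

Let $\psi$ be the image of Lebesgue measure on $I$ under the map sending $u$ to this common endpoint. It does not depend on $x'$. Since $f>0$ a.e., $\psi\ll P^N(x',\cdot)$ for every $x'\in O$. Hence $\psi\ll P^n(x,\cdot)$ for every $x$ and all large $n$. This gives irreducibility and rules out periodicity. ∎

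## 6. Proof of Theorem 3

### The noise along a cycle

Fix a cycle of period $\ell$. Put $u_t=\sum_{i=0}^q\theta_{j_t,i}\varepsilon_{t-i}$. Let $\gamma_t$ be the $\ell$-periodic sequence with $\gamma_t=a_{j_{t+1}}\cdots a_{j_\ell}$ for $1\le t\le\ell$, so that $\gamma_\ell=1$. As long as the process uses the regimes $j_t$,
$$y_{n\ell}=g(y_{(n-1)\ell})+\sum_{t=(n-1)\ell+1}^{n\ell}\gamma_tu_t.\tag{5}$$

Define the periodic sequence $\omega_t=\sum_{i=0}^q\gamma_{t+i}\theta_{j_{t+i},i}$. The variables $\zeta_n=\sum_{t=(n-1)\ell+1}^{n\ell}\omega_t\varepsilon_t$ are i.i.d. and centred. Collecting the coefficient of each innovation gives
$$\sum_{t=1}^{n\ell}\gamma_tu_t=\zeta_1+\dots+\zeta_n+\xi_n.\tag{6}$$
Here $\xi_0=0$, and $\xi_n$ is a combination of at most $2q$ of $\varepsilon_{1-q},\dots,\varepsilon_{n\ell}$ with uniformly bounded coefficients. By the law of large numbers in $L^1$, the sum (6) has $L^1$ norm $o(n)$.

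### Proof of (a)

**Step 1: weights.** Consider words $w\in\{1,\dots,m\}^d$, and put $w_t=(j(y_t),\dots,j(y_{t-d+1}))$. Let $a(w)$ be the slope belonging to the last letter of $w$.

Call $w$ *live* if its first letter is outer and $a(w)\ne0$. For live $w$, define $\sigma w$ by deleting the last letter and prepending the outer regime whose sign is that of the first letter times $\operatorname{sign}a(w)$. Periodic points of $\sigma$ correspond exactly to cycles. Call $w$ *neutral* if it is periodic and its cycle has $a=1$.

There are weights $v(w)>0$ such that
$$|a(w)|v(\sigma w)=v(w)\ \text{ for neutral }w,\qquad |a(w)|v(\sigma w)\le\lambda v(w)\ \text{ for other live }w.$$
To construct them, solve $|a(w)|v(\sigma w)=a^{1/\ell}v(w)$ around each periodic orbit, noting that $a\le1$. Put $v=1$ on words that are not live. On the remaining words define $v(w)=2|a(w)|v(\sigma w)$, by induction on the number of steps needed to reach a word already treated.

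**Step 2: a one-step bound.** Let $V_t=v(w_t)|y_t|$, and fix a large constant $C_0$. If $w_t$ is live and $|y_t|\ge C_0U_{t+1}$, then $w_{t+1}=\sigma w_t$. In every other case $|y_{t+1}|\le CU_{t+1}$. Therefore
$$V_{t+1}\le\begin{cases}V_t+CU_{t+1}&\text{if }w_t\text{ is neutral},\\ \lambda V_t+CU_{t+1}&\text{otherwise.}\end{cases}\tag{7}$$
If there are no neutral words, iterating (7) gives (D) with $k=1$.

**Step 3: an $N$-step drift.** Let $t\ge q$, and let $N$ be a multiple of all the periods. By (7), we always have
$$V_{t+N}-V_t\le\Gamma_t:=C\sum_{i=1}^NU_{t+i}.$$
Let $G_t$ be the event that $|\varepsilon_i|\le B$ for $t-q<i\le t+N$. We claim that for $R$ large, depending on $N$ and $B$,
$$V_{t+N}-V_t\le-\eta N+S_t\quad\text{on }G_t\cap\{|y_t|>R\}.\tag{8}$$
Here $\eta>0$ does not depend on $N$ or $B$. The variable $S_t\ge0$ does not depend on $B$ or $R$, and $ES_t=o(N)$ uniformly in $t$.

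If $w_t$ is not neutral, the left side of (8) is at most $-(1-\lambda)V_t+\Gamma_t$. This is below $-\eta N$ for large $R$.

If $w_t$ is neutral and $R$ is large, the process follows its cycle for $N$ steps, and $w_{t+N}=w_t$. By (5), the left side equals $v(w_t)s_0(Nc/\ell+\Sigma)$, where $\Sigma$ is a time shift of (6) with $n\ell=N$. The cycle is inward, so $s_0c<0$. Take $\eta$ to be the minimum of $v(w)|c|/\ell$ over neutral words (or 1 if there are none). Take $S_t$ to be the sum of the corresponding $v(w)|\Sigma|$ over these words. This proves (8).

Now choose $N$ so that $ES_t\le\eta N/4$. Then choose $B$ so that $E[\eta N+\Gamma_t;G_t^c]\le\eta N/4$. Finally choose $R$. We obtain
$$EV_{t+N}-EV_t\le-\eta N/2+C\,P(|y_t|\le R).$$
Summing over $t$ and using $V\ge0$ gives $\liminf_n n^{-1}\sum_{t\le n}P(|y_t|\le R)>0$.

Since the AR order is one, bounds on $|y_t|$ and on $|\varepsilon_i|$ for $t-q<i\le t+p$ give a bound on $|X_{t+p}|$. The bound on the innovations can be made to fail with arbitrarily small probability. So Lemma 5 applies. ∎

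### Proof of (b)

Fix a cycle that is not inward. Choose $R>\max_{1\le j<m}|r_j|$ and $\eta\ge0$ such that
$$s_0g(y)\ge s_0y+\eta\qquad\text{whenever }s_0y\ge R.\tag{9}$$
We take $\eta>0$ if the cycle is outward and $\eta=0$ if it is critical. Let $\tau=\inf\{t\ge1:|y_t|\le R\}$.

For a stationary solution, Kac's inequality gives $E[\tau;|y_0|\le R]\le1$, while $P(|y_0|\le R)>0$ because $f>0$ a.e. So it suffices to prove that $E_x\tau=\infty$ for every $x$.

Call $X_0$ a *launch state of height $z$* if $s_0y_0=z$, if $s_{-i}y_{-i}>R$ for $0\le i<d$, and if its innovation coordinates lie in $[-1,1]$.

**Step 1: high launch states can be reached before $\tau$.** Prescribe $y_i=s_{i-d}z$ for $1\le i\le d$. Continue with the noise-free recursion $y_t=c_j+a_jy_{t-1}$, where $j=j(y_{t-d})$. For large $z$, induction using (9) shows that this path follows the cycle, stays outside $[-R,R]$, and has $s_0y_{d+n\ell}\ge z$ for all $n$.

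The innovations that produce this path satisfy $\sum_i\theta_{ji}\varepsilon_{t-i}=0$ for $t>d$. They are therefore given by products of the $\Theta_j$, and tend to zero. By (P), from any $x$ the chain has positive probability of reaching a launch state of height above $z-1$ before time $\tau$.

It remains to show that $E\tau=\infty$ from every sufficiently high launch state.

**Step 2: comparison with a random walk.** Start from a launch state of height $z$. Put
$$W_n=z+n\eta+s_0(\zeta_1+\dots+\zeta_n),\qquad H_n=1+\max_{1\le t\le n\ell}|\varepsilon_t|.$$
There is a constant $C_1$ such that $C_1H_n$ bounds $|\xi_n|$, $|W_n-W_{n-1}|$, and $|c_{j_t}+u_t|$ for $1\le t\le n\ell$. Let
$$\nu=\inf\{n\ge1:W_n\le LH_n\},$$
where $L>2C_1+R$ is a large constant independent of $z$. We claim that for $0\le n<\nu$,
$$s_ty_t>R\quad(1\le t\le n\ell),\qquad s_0y_{n\ell}\ge W_n+s_0\xi_n.$$

This holds for $n=0$. If it holds for $n-1$, and $n<\nu$, then
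$$s_0y_{(n-1)\ell}\ge W_n-2C_1H_n>(L-2C_1)H_n.$$
Each of the next $\ell$ steps multiplies $y$ by a nonzero slope and adds at most $C_1H_n$ in modulus. So for $L$ large these steps follow the cycle and stay outside $[-R,R]$. Then (5), (6) and (9) complete the induction.

Thus $\tau\ge\nu$, and it suffices to prove $E\nu=\infty$ for large $z$.

**Step 3: outward cycles.** Almost surely $W_n/n\to\eta>0$ and $H_n/n\to0$. So $\inf_n(W_n-z-LH_n)$ is a.s. finite, and it does not depend on $z$. Hence $P(\nu=\infty)>0$ for large $z$.

**Step 4: critical cycles.** We first show that $\omega\ne0$. Consider the linear map $(\mathcal Me)_t=\sum_i\theta_{j_t,i}e_{t-i}$ on $\ell$-periodic sequences. By joint stability, a solution of $\mathcal Me=0$ tends to zero, so a periodic one vanishes. Thus $\mathcal M$ is invertible. Since $\gamma\ne0$, we get $\omega=\mathcal M^\top\gamma\ne0$. Hence $\sigma_\zeta^2=E\zeta_1^2\in(0,\infty)$.

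Suppose $E\nu<\infty$. We have $W_\nu\le LH_\nu$ and $W_\nu\ge W_{\nu-1}-C_1H_\nu\ge-LH_\nu$. For any $B>0$,
$$H_\nu^2\le2(1+B)^2+2\sum_{t=1}^{\nu\ell}\varepsilon_t^21\{|\varepsilon_t|>B\}.$$
Wald's first and second identities therefore give
$$z^2+\sigma_\zeta^2E\nu=EW_\nu^2\le2L^2(1+B)^2+2L^2\ell\,E[\varepsilon_1^2;|\varepsilon_1|>B]\,E\nu.$$
Choose $B$ so that $2L^2\ell\,E[\varepsilon_1^2;|\varepsilon_1|>B]\le\sigma_\zeta^2$. Then $z^2\le2L^2(1+B)^2$, which is false for large $z$. ∎

## 7. The hypotheses cannot be dropped

In each example, $h_t=y_t-\varepsilon_t$ is a Markov chain, and $h_t$ is independent of $\varepsilon_t$.

**Example 1: the MA part can destroy uniqueness.** Let $\varepsilon_t$ be standard normal, and
$$y_t=\begin{cases}-2y_{t-1}+\varepsilon_t+2\varepsilon_{t-1},&y_{t-1}\le1,\\ \tfrac12y_{t-1}+\varepsilon_t-\tfrac12\varepsilon_{t-1},&y_{t-1}>1.\end{cases}$$
Without the lagged innovations, this model is geometrically ergodic by Theorems 1 and 3.

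With them, $h_{t+1}=-2h_t$ if $h_t+\varepsilon_t\le1$, and $h_{t+1}=h_t/2$ otherwise. For each $u\in[1,2)$, this chain is irreducible on the countable invariant set $\{\pm u2^n:n\in\mathbb Z\}$.

The function $\bigl|\log_2|h|\bigr|+2\cdot1\{h\le-1\}$ has bounded increments along the chain. Its drift tends to $-1$ as $h\to\pm\infty$, and to $1-2P(\varepsilon_1\le1)<0$ as $h\to0$. By Foster's criterion, the chain is positive recurrent on each of these disjoint sets.

This gives a continuum of ergodic stationary solutions. Their marginal laws differ, because convolution with a normal law is injective. Their mixtures are stationary but not ergodic.

**Example 2: Theorem 3(b) needs invertibility.** Let
$$y_t=\varepsilon_t+(2y_{t-1}-3\varepsilon_{t-1})1\{y_{t-1}>0\}.$$
The cycle $s_t\equiv1$ is outward. However, $h_{t+1}=(2h_t-\varepsilon_t)1\{h_t+\varepsilon_t>0\}$. If $h_t\le0$, then $-3|\varepsilon_t|\le h_{t+1}\le0$. So the chain started at zero is tight, and Lemma 5 gives a stationary solution.

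**Example 3: the critical case needs finite variance.** Let
$$y_t=\varepsilon_t+(y_{t-1}-0.9\,\varepsilon_{t-1})1\{y_{t-1}>0\}.$$
The $\Theta_j$ are jointly stable, and the cycle $s_t\equiv1$ is critical. Take centred innovations with $E(\varepsilon_1^+)^2<\infty$ and $P(\varepsilon_1\le-x)=bx^{-3/2}$ for large $x$, where $b>0$.

Here $h_{t+1}=(h_t+0.1\,\varepsilon_t)1\{\varepsilon_t>-h_t\}$. As $h\to+\infty$, the drift of $h^2$ is
$$-h^2P(\varepsilon_1\le-h)+0.2\,h\,E[\varepsilon_1;\varepsilon_1>-h]+0.01\,E[\varepsilon_1^2;\varepsilon_1>-h]=(-1+0.6+0.03)\,b\sqrt h+O(1).$$
For $h<0$ the drift is at most $E(\varepsilon_1^+)^2-h^2$. So it is everywhere at most $-1+C\,1\{|h|\le R\}$, for some $C$ and $R$. Summing over time and applying Lemma 5 gives a stationary solution.
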